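\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\title{Path Partitions of Sparse Regular Digraphs and Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lo, Patel and Y{\i}ld{\i}z conjectured that the vertices of every $d$-regular digraph on $n$ vertices can be partitioned into at most $n/(d+1)$ directed paths, and that $n/(2d+1)$ paths suffice for oriented graphs. They verified this when $d$ is linear in $n$. We prove both bounds exactly whenever $d$ is at least a fixed power of $\log n$. We also show that the corresponding bound for cycle partitions of digraphs, which holds for linear $d$, fails when $d$ has order $\sqrt n$.
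\end{abstract}

\section{Introduction}

Degree conditions that force spanning cycles go back to Dirac~\cite{Dirac} for graphs and to Ghouila-Houri~\cite{GH} for digraphs, where the threshold is $n/2$. For oriented graphs, that is, digraphs without cycles of length two, Keevash, K\"uhn and Osthus~\cite{KKO} showed that it is about $3n/8$.

Regular digraphs behave better. Jackson~\cite{Jackson} conjectured that, for $d>2$, a $d$-regular oriented graph with at most $4d+1$ vertices is Hamiltonian. Lo, Patel and Y{\i}ld{\i}z proved this first approximately~\cite{LPY1} and then exactly for large $n$~\cite{LPY2}. With one more vertex there is room for two disjoint regular tournaments. This suggests a principle for all $n$ and $d$: a regular digraph should never be harder to cover than a disjoint union of the smallest examples of the same degree. Let $\pi(G)$ be the least number of vertex-disjoint directed paths that cover $V(G)$.

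\begin{conjecture}[Lo, Patel and Y{\i}ld{\i}z~\cite{LPY2}]\label{conj}
Every $d$-regular digraph $G$ on $n$ vertices has $\pi(G)\le n/(d+1)$. If $G$ is oriented, then $\pi(G)\le n/(2d+1)$.
\end{conjecture}

Disjoint unions of complete digraphs, and of regular tournaments, attain the two bounds. The conjecture was proved in~\cite{LPY2} for $d\ge\alpha n$, where $\alpha>0$ is fixed and $n$ is large, even with cycles in place of paths. For general $d$, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG1} obtained $\pi(G)=O((n\log d)/d)$.

The special case of undirected graphs is a conjecture of Magnant and Martin~\cite{MM}. They proved it for $d\le5$, Feige and Fuchs~\cite{FF} for $d=6$, and Gruslys and Letzter~\cite{GL} for linear $d$. Versions that leave $o(n)$ vertices uncovered appear in~\cite{MMPS,LMS}. The bound $2n/(d+1)$ was proved in~\cite{CDG2}, by a method specific to undirected graphs.

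Our main result establishes both parts of Conjecture~\ref{conj}, with no error term, for all degrees from polylogarithmic upwards.

\begin{theorem}\label{main}
There exists $n_0$ such that the following holds for all $n\ge n_0$ and $d\ge(\log n)^{20000}$. Every $d$-regular digraph on $n$ vertices can be partitioned into at most $n/(d+1)$ directed paths, and every $d$-regular oriented graph on $n$ vertices can be partitioned into at most $n/(2d+1)$ directed paths.
\end{theorem}

Replacing each edge of a graph by two opposite edges gives the Magnant--Martin conjecture in the same range. We have not optimised the exponent, and we do not settle Conjecture~\ref{conj} for smaller $d$.

The outline of the proof follows the dense case~\cite{KLOS,GL,LPY1,LPY2}: split the digraph into expanding pieces, balance the pieces with a system of paths, and use expansion to merge cycles. In the dense case there are boundedly many pieces, and a bounded number of extra merges gives the exact bound. Here there may be almost $n$ pieces, and many of them may be slightly smaller than the extremal examples. Our main contribution is a randomised way to balance all the pieces at once, in which every error is paid for by a saving elsewhere.

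We rely on several ideas from other work. Sparse expander decompositions are used in a similar spirit in~\cite{BM,LMS}. Our rounding procedure is pipage rounding~\cite{AS,GKPS}, and matrix concentration for it was first proved in~\cite{HO}. Our Hamiltonicity lemma is a weighted, directed relative of a theorem of Brada\v c and Janzer~\cite{BJ}. Its proof combines their random connecting paths with comparators of the kind used in~\cite{DMMPS,Muy}.

The next subsection explains why Theorem~\ref{main} concerns paths. Section~\ref{sec:prelim} contains tools and an outline of the argument. We partition the digraph in Section~\ref{sec:part}, balance the partition in Section~\ref{sec:bal}, and turn the result into paths in Section~\ref{sec:ham}. Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:conc} lists open questions.

\subsection{A counterexample for cycle partitions}

The following construction adapts the familiar regular graphs with many bridges.

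\begin{proposition}\label{example}
For every $d\ge2$ there is a $d$-regular digraph on $n=2d^2+3d-1$ vertices that cannot be partitioned into at most $n/(d+1)$ directed cycles.
\end{proposition}

\begin{proof}
Form an \emph{outer block} from the complete digraph on $d+2$ vertices by deleting the edges of two directed cycles that cover all the vertices and share exactly one vertex, its \emph{root}. Form a \emph{central block} from the complete digraph on $d+1$ vertices by deleting the two edges between vertices $u_1$ and $u_2$. Take one central block, $2(d-1)$ outer blocks and two further vertices $w_1,w_2$. Join $w_i$ in both directions to $u_i$ and to $d-1$ roots, using each root once. This digraph is $d$-regular and has $n$ vertices.

Every cycle through $w_i$ has length two, and every other cycle stays in one block. So a cycle partition needs one cycle for each $w_i$ and another in each of the $2d-1$ blocks. The total is at least $2d+1=(n+2)/(d+1)$.
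\end{proof}

\section{Notation and preliminaries}\label{sec:prelim}

Digraphs have no loops or parallel edges. From now on $n$ is large, $d\ge(\log n)^{20000}$, and $G$ is a $d$-regular digraph on $n$ vertices. Put
\[
L:=d^{1/10000}\ge\log^2n,\qquad
m:=\begin{cases}2d+1&\text{if $G$ is oriented,}\\ d+1&\text{otherwise.}\end{cases}
\]
We must prove that $\pi(G)\le n/m$. We fix a sufficiently small absolute constant $\eps>0$. Asymptotic notation refers to $n\to\infty$ and is uniform in $d$ and $G$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $n^{-\omega(1)}$. Thus we may intersect polynomially many such events.

For a matrix $M$, we write $\|M\|$ for the operator norm, $\|M\|_F$ for the Frobenius norm, and $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$. A \emph{line} is a row or a column. Recall that $\|M\|^2$ is at most the product of the largest absolute row sum and the largest absolute column sum. We write $J$ for an all-ones matrix, $D_p$ for the diagonal matrix of a vector $p$, and $D_X$ for that of the indicator vector of a set $X$.

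The \emph{volume} of a vertex set in a (weighted) graph is the sum of its degrees. The graph has \emph{conductance at least $h$} if, for each set $S$ with at most half the total volume, the edges leaving $S$ have weight at least $h$ times the volume of $S$.

\subsection{Tools}

\begin{theorem}[Gale~\cite{Gale}]\label{gale}
Consider a graph with edge capacities and with vertex demands that sum to zero. Suppose that the total demand of each vertex set is at most, in absolute value, the capacity of the edges leaving it. Then some flow, which may use each edge in either direction, meets the demands within the capacities.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{Lov}, Cherkassky~\cite{Cher}]\label{LC}
Consider a multigraph with all degrees even and a set of terminals. There are edge-disjoint paths, each joining two distinct terminals, such that for every terminal $t$ the number of paths ending at $t$ equals the least size of a cut separating $t$ from the other terminals.
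\end{theorem}

\begin{theorem}[Karger~\cite{Karger}]\label{karger}
If a weighted graph on $N$ vertices has minimum cut value $c>0$, then for each integer $j\ge1$ it has at most $N^{2j}$ cuts of value at most $jc$.
\end{theorem}

\begin{theorem}[Cheeger's inequality; see~\cite{SJ}]\label{cheeger}
If a weighted graph has conductance at least $h$, then the second largest eigenvalue of its normalised adjacency matrix is at most $1-h^2/2$.
\end{theorem}

\begin{theorem}[Freedman's inequality for matrices~\cite{Tropp}]\label{freedman}
Let $Y_0=0,Y_1,\dots,Y_T$ be a martingale of symmetric matrices of order $N$, whose increments $\Delta_t$ have norm at most $c$. Let $W=\sum_t\E[\Delta_t^2\mid\mathcal F_{t-1}]$ be its predictable quadratic variation. Then
\[
\mathbb P\big(\|Y_T\|\ge u\text{ and }\|W\|\le v\big)\le2N\exp\Big(-\frac{u^2/2}{v+cu/3}\Big).
\]
\end{theorem}

We next recall \emph{pipage rounding}. Suppose that the arcs of a network have values in $[0,1]$ and that every vertex has integer net outflow. No vertex meets exactly one fractional arc, so the fractional arcs, if there are any, contain a cycle when directions are ignored. Push flow round this cycle until some arc becomes integral, choosing the direction at random so that the expected change is zero. Repeating this gives a martingale that preserves all net outflows, ends at a $\{0,1\}$-valued flow, and changes at most two arcs at any vertex in each step.

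Accordingly, we call a random set $X\subseteq I$ a \emph{pipage sample with marginals $p$} if its indicator vector is the last term of a finite martingale in $[0,1]^I$ that starts at $p$ and changes at most two coordinates in each step. A uniformly random $s$-subset of $I$ is a mixture of pipage samples: round the constant vector $s/|I|$ after relabelling $I$ at random. So the next lemma applies to such sets too.

\begin{lemma}\label{conc}
Let $|I|\le2n$, and let $X\subseteq I$ be a pipage sample with marginals $p$. Let $M_i$, $i\in I$, be positive semidefinite matrices of order at most $n$ with $\|M_i\|\le a$ and $\|\sum_iM_i\|\le b$, where $a\le b$. Then w.h.p.
\[
\Big\|\sum_{i\in X}M_i-\sum_{i\in I}p_iM_i\Big\|\le4L\sqrt{ab}.
\]
\end{lemma}

\begin{proof}
Let $W_i$ be the predictable quadratic variation of coordinate $i$. At any stopping time, the expected amount still to be added to $W_i$ is at most $1/4$, and one step adds at most $1/4$. Repeated use of Markov's inequality gives $\mathbb P(W_i\ge j)\le2^{-j}$ for integers $j$. So w.h.p.\ every $W_i$ is at most $L$.

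An increment of the matrix martingale has the form $\delta_iM_i+\delta_jM_j$. Its norm is at most $2a$, and its square is at most $2\delta_i^2M_i^2+2\delta_j^2M_j^2$ in the semidefinite order. Hence w.h.p.\ the predictable quadratic variation has norm at most $2L\|\sum_iM_i^2\|\le2Lab$. Now apply Theorem~\ref{freedman}.
\end{proof}

\subsection{Mixing matrices}

The following notion takes the place of robust expansion.

\begin{definition}
A nonnegative $s\times s$ matrix $P$ is \emph{$(\lambda,\varphi)$-mixing}, where $0<\varphi\le1$, if its entries are at most $1/\lambda$, its line sums are $1\pm\varphi^2/10$, and $\|P-J/s\|\le1-\varphi$.
\end{definition}

Permuting the columns does not affect this property.

\begin{lemma}\label{ds}
If $P$ is $(\lambda,\varphi)$-mixing, then some doubly stochastic matrix with the same support is $(\lambda/2,\varphi/2)$-mixing. In particular, the support of $P$ contains a perfect matching.
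\end{lemma}

\begin{proof}
Put $\eta=\varphi^2/10$ and $M=P-J/s$, and view $P$ as a weighted bipartite graph. Let $Z$ consist of a set $S$ of $\sigma s$ rows and a set $T$ of $\tau s$ columns, where $z:=(\sigma+\tau)/2\le1/2$. Write $\one_S=\sigma\one+u$ and $\one_T=\tau\one+v$. The line sums of $M$ are at most $\eta$ in absolute value, so $\one_S^\T M\one_T\le(1-\varphi)\|u\|\|v\|+3\eta\sigma\tau s$. Hence
\begin{align*}
\tfrac2s\one_S^\T P\one_T&\le2\sigma\tau+(1-\varphi)(\sigma+\tau-\sigma^2-\tau^2)+6\eta\sigma\tau\\
&\le2z-2\varphi z(1-z)+3\eta z\le(2-\varphi+3\eta)z.
\end{align*}
So the edges leaving $Z$ have weight at least $(\varphi-5\eta)zs\ge\varphi|Z|/4$.

Each line sum needs a correction of at most $\eta$. By Theorem~\ref{gale}, with capacities $(4\eta/\varphi)P$, there is a doubly stochastic $P'$ with $|P'-P|\le0.4\varphi P$ entrywise. Then $\|P'-P\|\le\varphi/2$, as required. The last statement is Birkhoff's theorem.
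\end{proof}

We now show that mixing survives sampling, even if the sampled rows and columns depend on each other. Let $P$ be a nonnegative matrix indexed by $A\times B$, where $|A|,|B|\le n$. Suppose that $w\ge\lambda\ge1$ and $\sigma\ge1$ satisfy
\begin{equation}\label{setup}
\text{all entries are at most }1/\lambda,\quad\text{all line sums are at most }\sigma,\quad|A|,|B|\le\sigma w.
\end{equation}
Put $M=P-J/w$ and $\delta=12L\sigma^{3/2}\lambda^{-1/2}$. A set $X\subseteq A$ is \emph{faithful} to $p\in[0,1]^A$ if
\[
\Big||X|-\sum_ap_a\Big|\le\delta w,\qquad
\max_b\Big|\sum_{a\in X}P_{ab}-\sum_ap_aP_{ab}\Big|\le\delta,\qquad
\|M^\T(D_X-D_p)M\|\le\delta.
\]
Faithful subsets of $B$ are defined using $P^\T$.

\begin{lemma}\label{sample}
In this setting, a pipage sample is w.h.p.\ faithful to its marginals. Moreover, let $X\subseteq A$ and $Y\subseteq B$ have equal size and be faithful to $p$ and $q$. Suppose that
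\begin{itemize}
\item $\sum_ap_a=w$, and all entries of $Pq$ and $P^\T p$ are $1\pm\varphi^2/400$;
\item $\|D_p^{1/2}MD_q^{1/2}\|\le1-\varphi$ and $\delta\le\varphi^2/400$.
\end{itemize}
Then $P[X,Y]$ is $(\lambda,\varphi/4)$-mixing.
\end{lemma}

\begin{proof}
The rows of $M$ have squared length at most $2\sigma/\lambda$, and $\|M\|\le2\sigma$. So the first assertion follows from Lemma~\ref{conc}, with $(a,b)$ equal to $(1,\sigma w)$, $(1/\lambda,\sigma)$ and $(2\sigma/\lambda,4\sigma^2)$ in turn.

For the second, the line sums of $P[X,Y]$ are $1\pm\varphi^2/200$. Also
\begin{align*}
\|M[X,Y]\|^2=\|D_YM^\T D_XMD_Y\|&\le\|D_YM^\T D_pMD_Y\|+\delta\\
&=\|D_p^{1/2}MD_YM^\T D_p^{1/2}\|+\delta\le(1-\varphi)^2+2\delta.
\end{align*}
Hence $\|M[X,Y]\|\le1-\varphi/2+\delta$. Replacing $J/w$ by $J/|X|$ changes this norm by at most $\delta$.
\end{proof}

\subsection{Sketch proof}

Give each vertex an \emph{out-port} and an \emph{in-port}, so that $G$ becomes a $d$-regular bipartite graph $H$. We split $H$ into \emph{nodes} and \emph{loose edges}. A node is either an expander or a \emph{cluster}, which resembles a complete digraph or a regular tournament on about $m$ vertices.

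Suppose that each port is covered by a chosen loose edge or is given to a node, and that each node receives equally many random-like ports of the two kinds. We show that a node can then merge all the cycles that pass through it. This leaves one cycle for each group of linked nodes, together with any cycles of loose edges. To make the latter rare, we first discard most loose edges at random.

The difficulty lies in the exact count, since a cluster may have fewer than $m$ vertices. However, such a cluster cannot be isolated from the rest of $G$. We use this to give many clusters one spare port, in which case two clusters share the two ends of one path. A group of nodes containing no cluster usually covers more than $(1+\eps/2)m$ vertices, which also saves paths. We introduce a quantity $\Phi$ that measures these two savings. It can be far smaller than $n/d$, so every error term is shown to be $o(\Phi)$.

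\section{Partitions of regular digraphs and oriented graphs}\label{sec:part}

Let $H$ be the bipartite graph on the \emph{ports} $v^+,v^-$, $v\in V(G)$, with an edge $u^+v^-$ for each edge $uv$ of $G$. For a set $K$ of ports, let $\partial K$ be the number of edges of $H$ leaving $K$, and put
\[
K^+:=\{v:v^+\in K\},\qquad K^-:=\{v:v^-\in K\},\qquad f(K):=|K^+\triangle K^-|+\partial K/d.
\]

\begin{definition}
A nonempty set $K$ of ports is a \emph{cluster} if $|K^+|,|K^-|\le(1+\eps)m$ and $f(K)\le d/L^{30}$, and a port lies in $K$ if and only if it has at least $(1-\eps)d$ neighbours in $K$.
\end{definition}

The next lemma contains our only uses of the assumption that $G$ is oriented.

\begin{lemma}\label{cluster}
Let $K$ be a cluster. Then $|K^+\cap K^-|\ge m-4f(K)$. Moreover, let $X\subseteq K^+$ and $Y\subseteq K^-$ have equal size and omit at most $\eps d$ vertices each. Then the adjacency matrix of $G$, restricted to $X\times Y$ and divided by $d$, is $(d,1/4)$-mixing.
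\end{lemma}

\begin{proof}
Let $S=K^+\cap K^-$, so that $|S|\ge d/2$. At most $\partial K+d|K^-\setminus K^+|\le df(K)$ edges of $G$ leave $S$. On the other hand, at least $|S|(m-|S|)/2$ edges leave $S$, for either value of $m$. This gives the first assertion.

Let $U=K^+\cup K^-$, and let $A$ be the adjacency matrix of $G[U]$. Then $|U|$ and $|X|$ are $(1\pm O(\eps))m$, and $G[U]$ has $(1\pm O(\eps))dm$ edges. If $m=d+1$, then $\|A-J\|_F=O(\sqrt\eps)d$. If $G$ is oriented, write
\[
A-J/2=(A-A^\T)/2+(A+A^\T-J)/2.
\]
The second term has $O(\eps)d^2$ nonzero entries. The first is skew-symmetric, so its nonzero singular values come in equal pairs. Its Frobenius norm is at most $|U|/2$, so its norm is at most $|U|/(2\sqrt2)$.

In both cases $\|A/d-J/m\|\le1/\sqrt2+O(\sqrt\eps)$. Restricting to $X\times Y$ and replacing $J/m$ by $J/|X|$ leaves a norm of at most $3/4$. The line sums of the restriction lie in $[1-2\eps,1]$.
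\end{proof}

\begin{lemma}\label{find}
Let $S\subseteq V(G)$ with $d/4\le|S|\le(1+\eps/2)m$. Suppose that $b$ edges leave $S$, where $22b/(\eps d)\le d/L^{30}$. Then there is a cluster $K$ with $f(K)\le22b/(\eps d)$ that is disjoint from every cluster containing no port of $S$.
\end{lemma}

\begin{proof}
Start with the set of ports of $S$, which $2b$ edges of $H$ leave. Remove the at most $4b/(\eps d)$ ports with more than $\eps d/2$ neighbours outside it. Each remaining port has at least $(1-\eps)d$ neighbours in the new set, and at most $6b/\eps$ edges leave this set.

Now repeatedly add a port with at least $(1-\eps)d$ neighbours in the current set. Each addition reduces the number of edges leaving by at least $d/2$, so there are at most $12b/(\eps d)$ additions. The final set $K$ is a cluster with $f(K)\le22b/(\eps d)$. Each of its ports has more than $\eps d$ neighbours among the ports of $S$, which gives the disjointness.
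\end{proof}

Put $h:=L^{-33}$ and $k:=d/L^{14}$. A \emph{$\kappa$-expander} is a nonempty graph with minimum degree at least $\kappa$ and conductance at least $h$.

\begin{lemma}\label{decomp}
\begin{itemize}
\item[\rm(i)] For any set $R$ of ports, $H[R]$ has vertex-disjoint $(d/3)$-expanders that contain all but at most $\partial R+2hLd|R|$ of its edges.
\item[\rm(ii)] A subgraph of $H$ with $N$ vertices and more than $2kN$ edges contains a $k$-expander.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $e$ edges, and let $\kappa$ be $d/3$ or $k$. For as long as possible, either delete a vertex of degree less than $\kappa$, or delete the edges leaving a set $S$ that violates the conductance condition in its component. The final components are $\kappa$-expanders.

In a step of the second kind, charge $h$ to each end of an edge in $S$. The volume of the component containing that end at least halves. So each end is charged $O(\log n)$ times, and these steps delete $e'\le hLe$ edges in total. As the steps of the first kind delete at most $\kappa$ edges per vertex, (ii) follows.

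For (i), suppose that $u$ vertices are deleted. Each had lost more than $2d/3$ of its edges in $H$, so $2ud/3\le\partial R+2e'+ud/3$. Hence at most $ud/3+e'\le\partial R+3e'$ edges are deleted, and $e'\le hLd|R|/2$.
\end{proof}

We now choose the partition. List clusters $K_1,K_2,\dots$ for as long as possible, each time taking one that minimises $f$ among the clusters disjoint from those already listed. Then $f(K_i)$ is nondecreasing. For $\theta\in[L^{-31},L^{-30}]$, let $\K$ be the family of listed clusters with $f\le\theta d$, and let $R$ be the set of ports in none of them. Thus
\begin{equation}\label{maximal}
\text{every cluster contained in $R$ has }f>\theta d.
\end{equation}
Define
\[
r:=|R|/d,\qquad F:=\sum_{K\in\K}f(K),\qquad g:=\sum_{K\in\K}\min\{1,f(K)\},\qquad\Phi:=g+r+n^{-3}.
\]

\begin{lemma}\label{theta}
We can choose $\theta$ so that $F=o(\theta d\Phi)$.
\end{lemma}

\begin{proof}
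Let $N$ be the number of listed clusters with $f\ge1$. Choose $\log\theta$ uniformly from its range. For each such cluster $K$, the expectation of $\one[K\in\K]f(K)/(\theta d)$ is at most $1/\log L$. So some $\theta$ gives $F\le g+\theta dN/\log L$. Listed clusters outside $\K$ lie in $R$ and have at least $d$ ports each, so $N\le g+r$. As $\theta d\to\infty$, the lemma follows.
\end{proof}

Fix this $\theta$. From now on, ``cluster'' means a member of $\K$. Apply Lemma~\ref{decomp}(i) to $R$, and call the resulting graphs the \emph{main expanders}. An edge of $H$ is \emph{stray} if it lies neither inside a cluster nor in a main expander. Take a maximal family of edge-disjoint $k$-expanders made of stray edges, and call them the \emph{secondary expanders}. The remaining stray edges are \emph{loose}. The \emph{nodes} are the clusters and the expanders of both kinds.

\begin{lemma}\label{partition}
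There are $o(\theta d^2\Phi)$ stray edges, at most $3r/2$ main expanders, and $o(\Phi)$ secondary expanders. The adjacency matrix $A_0$ of the digraph of loose edges satisfies $\|A_0\|\le4d/L^7$.
\end{lemma}

\begin{proof}
There are at most $2dF+2hLd^2r=o(\theta d^2\Phi)$ stray edges. A main expander has at least $2d/3$ ports. A secondary expander has at least $k^2$ edges, and $\theta d^2\le k^2$.

By Lemma~\ref{decomp}(ii), every nonempty subgraph of loose edges in $H$ has a vertex of degree at most $4k$. So $A_0$ is the sum of a matrix with row sums at most $4k$ and a matrix with column sums at most $4k$. Each has norm at most $\sqrt{4kd}=2d/L^7$.
\end{proof}

\section{Balancing partitions}\label{sec:bal}

An \emph{assignment} consists of a matching of loose edges in $H$, and a decision for each port that the matching does not cover. Such a port is either \emph{given} to a node containing it or declared a \emph{hole}.

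Viewed in $G$, the matching splits $V(G)$ into directed cycles, called \emph{loose cycles}, and directed paths, called \emph{threads}. A thread may be a single vertex. Its \emph{ends} are the in-port of its first vertex and the out-port of its last vertex.

The \emph{link graph} has the nodes as its vertices, and joins two nodes if they are given the two ends of a thread. A component is \emph{open} if one of its nodes is given an end of a thread whose other end is a hole. Otherwise it is \emph{closed}. A cluster is \emph{lonely} if it forms a closed component by itself. An assignment is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] Each node is given equally many out-ports and in-ports. Some $(\lambda,\varphi)$-mixing matrix with $\lambda\ge(L/\varphi)^{40}$ is indexed by these ports and supported on edges of $H$.
\item[(G2)] Each cluster contains at most one hole, and a cluster containing a hole lies in an open component.
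\end{itemize}

We obtain a good assignment by rounding a fractional one. Let $H^*$ be the multigraph formed from $H$ by deleting the edges inside clusters and contracting each cluster to a vertex. Direct its edges from out-ports to in-ports. For a weighting $x$ of $E(H^*)$, let $x(z)$ be the total weight of the edges at the port $z$. The \emph{imbalance} of a cluster $K$ is
\[
b_x(K):=\sum_{v\in K^+}\big(1-x(v^+)\big)-\sum_{v\in K^-}\big(1-x(v^-)\big).
\]
Thus $b_x(K)$ is $|K^+|-|K^-|$ minus the net outflow at $K$. If every weight is $1/d$, then all imbalances are zero and $x(z)=1$ for $z\in R$. Our first step creates imbalances on purpose.

\begin{lemma}\label{tilt}
There is a weighting $x^0$ with values in $[\frac3{4d},\frac5{4d}]$ such that $x^0(z)=1$ for $z\in R$, $|b_{x^0}(K)|\le1/4$ for $K\in\K$, and
\[
\sum_{K\in\K}|b_{x^0}(K)|\ge\frac\eps{32}\sum_{K\in\K}\min\{1,\partial K/d\}-\frac r{16}.
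\]
\end{lemma}

\begin{proof}
Ignore directions in $H^*$. For each cluster $K$, add a terminal $t_K$ joined to $K$ by $c_K:=\min\{d,\partial K\}$ parallel edges. Let $\mu_K$ be the least size of a cut separating $t_K$ from the other terminals, and let $Z_K\ni t_K$ be an inclusion-minimal side of such a cut. The sets $Z_K$ are disjoint, because the cuts of $Z\setminus Z'$ and $Z'\setminus Z$ are together no larger than those of $Z$ and $Z'$. So for all but at most $2r/\eps$ clusters, $S:=Z_K\cap R$ has size at most $\eps d/2$.

We claim that $\mu_K\ge\eps c_K/4$ for these clusters. This is clear if $K\notin Z_K$. It is also clear if the other clusters $K'$ in $Z_K$ have $\sum c_{K'}\ge\eps c_K/4$. So assume neither holds, which gives $\sum\partial K'<\eps c_K/4$. Each port of $S$ has more than $\eps d$ neighbours outside $K$. It therefore sends at least $\eps d/2$ edges out of $\{K\}\cup S$, while it has at most $d$ edges to $K$. Hence at least $\eps\partial K/2$ edges of $H^*$ leave $\{K\}\cup S$. Fewer than $\eps c_K/4$ of them go to other clusters in $Z_K$, which proves the claim.

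Double every edge and apply Theorem~\ref{LC}. We obtain $\sum_K\mu_K$ paths, of which $2\mu_K\le2d$ end at $t_K$. Give each terminal a sign so that at least half of the paths join opposite signs; a random choice does this on average. Start from the weighting $1/d$, and send a flow of $1/(8d)$ along each such path from its positive end. That is, add $1/(8d)$ on the edges of $H^*$ that it traverses forwards, and subtract $1/(8d)$ on those it traverses backwards.

Each weight changes by at most $1/(4d)$, and the totals at ports of $R$ are unchanged. Also $8d|b_{x^0}(K)|$ is the number of these paths that end at $t_K$. Hence $|b_{x^0}(K)|\le1/4$ and $\sum_K|b_{x^0}(K)|\ge\sum_K\mu_K/(8d)$, and the claim finishes the proof.
\end{proof}

Next we discard most loose edges. \emph{Retain} each loose edge independently with probability $\rho:=L^5/d$. By Lemma~\ref{partition},
\begin{equation}\label{subcritical}
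\rho\|A_0\|\le4/L^2.
\end{equation}

\begin{lemma}\label{sparsify}
W.h.p.\ there is a weighting $x$ of $E(H^*)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $x_e=(1\pm2/L)x^0_e$ if $e$ lies in an expander, $x_e=(1\pm2/L)x^0_e/\rho$ if $e$ is retained, and $x_e=0$ otherwise.
\item[\rm(ii)] $x(z)\le1$ for every port $z$, and $x(z)\ge1-2/(Ld)$ for $z\in R$.
\item[\rm(iii)] $|b_x(K)-b_{x^0}(K)|\le2/L$ and $\sum_{z\in K}x(z)\le3f(K)+3$ for $K\in\K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x^1=(1-\frac1{Ld})x^0$. This changes each imbalance by at most $1/L$. Obtain $x^2$ from $x^1$ by dividing the weights of retained edges by $\rho$ and setting those of the other loose edges to zero.

Add a vertex $*$ to $H^*$. Join it to each port of $R$ with capacity $1/(Ld)$, and to each cluster with capacity $1$. For $Z\subseteq V(H^*)$, let $c_i(Z)$ be the capacity of the cut around $Z$ when the edges of $H^*$ have capacities $x^i$. Every nonempty $Z$ has $c_1(Z)\ge1/(2L)$. Indeed, the edges to $*$ show this if $Z$ contains a cluster or at least $d/2$ ports. Otherwise, any port of $Z$ has at least $d/2$ edges leaving $Z$.

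Fix $Z$. In passing from $x^1$ to $x^2$, the capacity of its cut and its net outflow each change by a sum of independent terms of mean zero. The terms are at most $2/L^5$ in absolute value, and their total variance is at most $2c_1(Z)/L^5$. By Theorem~\ref{freedman}, both changes are at most $c_1(Z)/(2L)$, except with probability at most $4\exp(-L^3c_1(Z)/20)$.

Let $c\ge1/(2L)$ be the minimum of $c_1$. By Theorem~\ref{karger}, at most $(2n+1)^{2j+2}$ sets satisfy $jc\le c_1(Z)<(j+1)c$, and each fails with probability at most $4e^{-jL^2/40}$. So w.h.p.\ no set fails. Similarly, w.h.p.\ every port $z$ of a cluster has $x^2(z)\le1/2$, since $x^1(z)\le5\eps/4$.

Now the net outflow of every $Z$ has changed by at most $c_2(Z)/L$. By Theorem~\ref{gale}, some flow undoes the change at every vertex while using at most a $1/L$ fraction of each new capacity. Let $x$ be $x^2$ plus the restriction of this flow to $H^*$. Then (i) holds. The net outflows under $x$ and $x^1$ differ by at most $1/(L^2d)$ at ports of $R$, and by at most $1/L$ at clusters. Together with $c_2(\{K\})\le\frac32(\frac54f(K)+1)$, this gives (ii) and (iii).
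\end{proof}

We can now prove the main lemma of this section. Let $\Lambda$ denote the number of clusters that are not lonely.

\begin{lemma}\label{assign}
There is a random good assignment such that
\begin{itemize}
\item[\rm(a)] the expected numbers of holes in $R$ and of loose cycles are $o(\Phi)$;
\item[\rm(b)] the expected number of ports in $R$ not given to a main expander is $o(\theta d\Phi)$;
\item[\rm(c)] $\Phi=O(\E\Lambda+r+n^{-3})$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x$ from Lemma~\ref{sparsify}. Form a network on the ports, the nodes and a vertex $*$, with the following arcs. Arcs are directed away from out-ports and towards in-ports.
\begin{itemize}
\item Each loose edge $e$ is an arc of value $x_e$.
\item Each expander has an arc to or from each of its ports $z$. The value is the total weight of the edges of that expander at $z$.
\item Each cluster has an arc to or from each of its ports $z$, of value $1-x(z)$.
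\item Each $z\in R$ has an arc to or from $*$, of value $1-x(z)$.
\item Each cluster $K$ has an arc to $*$ of value $b_x(K)$, reversed if this is negative.
\end{itemize}
All values lie in $[0,1]$. The values at each port sum to $1$, and flow is conserved at all other vertices.

Apply pipage rounding. Each port is left with one arc of value $1$, and this defines an assignment, in which ports joined to $*$ are holes. Given $x$, the out-ports given to any one node form a pipage sample, and so do the in-ports. For an expander the two sets have equal size. For a cluster $K$ they have equal size unless the arc between $K$ and $*$ has value $1$. This happens with probability $|b_x(K)|$, and then the sizes differ by one.

\medskip\noindent\emph{The assignment is good.}
Let $K$ be a cluster. By Lemmas~\ref{sparsify}(iii) and~\ref{conc}, w.h.p.\ all but $\eps d/2$ of its ports are given to $K$. If the two sizes differ, choose a vertex whose ports are both given to $K$, and turn its port of the more numerous kind into a hole. This vertex is a thread, so the component of $K$ is open. Thus (G2) holds, and Lemma~\ref{cluster} gives (G1) for $K$.

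Now consider an expander. Its weights lie in $[\frac1{2d},\frac2d]$, so its weighted conductance is at least $h/4$. Let $y_z\ge k/(2d)$ be its weighted degrees; these are the marginals of the two samples. Let $w$ be its total weight. Put $P_{ab}=x_{ab}/(y_ay_b)$ for its edges $ab$, and $P_{ab}=0$ otherwise. Then \eqref{setup} holds with $\lambda=k^2/(8d)$ and $\sigma=2d/k$, and $\delta\le d^{-1/3}$. Also $Py$ and $P^\T y$ have all entries equal to $1$.

The matrix $D_y^{1/2}(P-J/w)D_y^{1/2}$ is the normalised biadjacency matrix with its top singular component removed. By Theorem~\ref{cheeger}, its norm is at most $1-h^2/32$. So by Lemma~\ref{sample}, w.h.p.\ the ports given to the expander index a $(\lambda,h^2/128)$-mixing submatrix. Since $\lambda=L^{9972}/8\ge(128L^{67})^{40}$, (G1) holds.

We condition on all the events that were shown to hold w.h.p. This changes the expectation of any polynomially bounded random variable by $n^{-\omega(1)}$. Such terms are absorbed into $o(\Phi)$ or $o(\theta d\Phi)$, and we omit them. In particular, Lemma~\ref{sparsify}(i) gives
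\begin{equation}\label{mean}
\E x_e=(1\pm2/L)x^0_e\le2/d\qquad\text{for every }e\in E(H^*).
\end{equation}

\medskip\noindent\emph{Proof of (a) and (b).}
The expected number of holes in $R$ is at most $2r/L$. Loose cycles use only retained edges. So by \eqref{subcritical} and Lemma~\ref{partition}, their expected number is at most
\[
\sum_{\ell\ge2}\rho^\ell\operatorname{tr}A_0^\ell\le\rho^2\|A_0\|_F^2\sum_{j\ge0}(\rho\|A_0\|)^j=o(L^{10}\theta\Phi)=o(\Phi).
\]
The probability that $z\in R$ is not given to a main expander is the expected weight of the stray edges at $z$, plus the probability that $z$ is a hole. So (b) follows from \eqref{mean} and Lemma~\ref{partition}.

\medskip\noindent\emph{Proof of (c).}
By \eqref{mean} and Lemma~\ref{sparsify}(iii), we have $|\E b_x(K)-b_{x^0}(K)|\le3\min\{1,f(K)\}/L$. A cluster contains a hole with probability $\E|b_x(K)|$, and then it is not lonely. Lemma~\ref{tilt} therefore gives
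\begin{equation}\label{gain}
\E\Lambda\ge\frac\eps{32}\sum_{K\in\K}\min\{1,\partial K/d\}-\frac r{16}-o(\Phi).
\end{equation}

Let $\K'$ be the family of clusters with $\partial K<d/10$ and $K^+\ne K^-$, and let $K\in\K'$. As $H$ is regular, $d\big||K^+|-|K^-|\big|\le\partial K$. So $K^-\setminus K^+$ and $K^+\setminus K^-$ have the same size $s\ge1$. By \eqref{mean}, with probability at least $6/7$ every port of $K$ is given to $K$.

Suppose that this happens and that $K$ is lonely. Each $v\in K^-\setminus K^+$ starts a thread, whose last vertex $u$ lies in $K^+$. Then $u\ne v$, so $u^-$ is covered by a loose edge, and hence $u\notin K^-$. So there are at least $s$ paths of retained edges from $K^-\setminus K^+$ to $K^+\setminus K^-$. By \eqref{subcritical}, the expected number of such paths is at most $s\sum_{\ell\ge1}(\rho\|A_0\|)^\ell\le8s/L^2$. By Markov's inequality, $K$ is lonely with probability at most $1/7+o(1)$. Thus $\E\Lambda\ge|\K'|/2$.

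Finally, $g\le10\sum_K\min\{1,\partial K/d\}+|\K'|$. With \eqref{gain}, this gives $g=O(\E\Lambda+r)+o(\Phi)$, and (c) follows.
\end{proof}

\section{Paths from partitions}\label{sec:ham}

We first show that mixing matrices are Hamiltonian.

\begin{lemma}\label{ham}
Let $P$ be a $(\lambda,\varphi)$-mixing matrix indexed by $V\times V$, where $|V|=N\le n$ and $\lambda\ge(L/\varphi)^{40}$. Then the digraph with edges $\{uv:P_{uv}>0\}$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
By Lemma~\ref{ds}, we may assume that $P$ is doubly stochastic and $(\lambda/2,\varphi/2)$-mixing. Choose an even integer $t\in[L/\varphi,2L/\varphi]$. Then $2N\ge\lambda\ge t^{39}$.

A \emph{product} will mean a nonempty product of factors from $\{P,P^\T\}$. Every product is doubly stochastic and has entries at most $2/\lambda$. A product of at least $t/2$ factors is within $e^{-L/4}$ of $J/N$ in norm, so its entries lie in $[\frac1{2N},\frac3{2N}]$.

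The \emph{load} of $U\subseteq V$ is the largest of the sums $\sum_{u\in U}P_{vu}$ and $\sum_{u\in U}P_{uv}$ over $v\in V$. The load also bounds these sums for any product, and it is at least $|U|/N$. A walk is \emph{alternating} if its edges are traversed forwards and backwards in turn, starting forwards.

\begin{claim}\label{connect}
Let $U$ have load at most $\alpha$, where $t^{-5}\le\alpha\le t^{-3}$. Let $(a_i,b_i)$ be pairs from $U$, with the $a_i$ distinct and the $b_i$ distinct. Suppose that we request a walk from each $a_i$ to $b_i$. Either all requests are for alternating walks of length $2t$, or all are for directed walks of prescribed lengths in $\{2t,2t+1\}$. Then there are such walks whose interior vertices are all distinct and lie outside $U$, and these vertices together with $U$ have load at most $100t\alpha$.
\end{claim}

\begin{proof}
We choose the walks one at a time, and stop if the set $U'$ of vertices used so far, including $U$, has load greater than $100t\alpha$. Consider a request of length $\ell$. Let $z_0,\dots,z_\ell$ be the random walk from $a_i$ with the appropriate transition matrices $P$ or $P^\T$, conditioned to end at $b_i$. Let $Q_j$ and $Q'_j$ be the products of the first $j$ and of the last $j$ of these matrices. They do not depend on $i$. For $0<j<\ell$, one of $j$ and $\ell-j$ is at least $t/2$, so
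\begin{equation}\label{bridge}
\mathbb P(z_j=u)\le3\big(Q_j(a_i,u)+Q'_{\ell-j}(u,b_i)\big).
\end{equation}
Hence the interior meets $U'$ with probability at most $1200t^2\alpha\le1/4$.

Two interior positions split the walk into three parts, one of which has length at least $t/2$. Bounding the entries of its product by $3/(2N)$ shows that the two positions hold the same vertex with probability at most $6/\lambda$. So with probability at least $1/2$ the interior vertices are distinct and avoid $U'$. We choose the walk conditioned on this event, which at most doubles the bound \eqref{bridge}.

For a fixed $u$, the doubled bounds sum to at most $24t\alpha$ over all $i$ and $j$. So each sum in the definition of the load of $U'$ grows by increments whose conditional means total at most $24t\alpha$. Each increment is at most $4t/\lambda$. By Theorem~\ref{freedman}, w.h.p.\ none of these sums grows by more than $72t\alpha$. In that case the process does not stop early, and the claim follows.
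\end{proof}

Let $s=\lfloor N/t^5\rfloor$. The matrix $\widehat P=(N/s)P$ satisfies \eqref{setup} with $w=s$ and $\sigma=N/s$, and with $\lambda/(2\sigma)$ in place of $\lambda$. The corresponding $\delta$ is at most $t^{-8}$. Choose three disjoint random $s$-subsets of $V$, whose elements we call \emph{entries}, \emph{exits} and \emph{roots}. By Lemmas~\ref{conc} and~\ref{sample}, we can fix them so that their union has load at most $4t^{-5}$, and so that the entries and the exits are faithful for $\widehat P$ to the constant vector $s/N$.

\medskip\noindent\emph{Comparators.}
Apply Claim~\ref{connect} to obtain a closed alternating walk $u_1v_1u_2v_2\dots u_tv_tu_1$ at each of $s-1$ roots. Thus $u_iv_i$ and $u_{i+1}v_i$ are edges, with indices modulo $t$. Suppose that we add directed paths from $v_i$ to $u_{i+2}$ for $1\le i\le t-2$. We call the result a \emph{comparator}.

With the edges $u_iv_i$, the added paths form two disjoint paths covering the comparator. The \emph{first lane} runs from $u_1$ to $v_{t-1}$, and the \emph{second lane} runs from $u_2$ to $v_t$. With the edges $u_{i+1}v_i$ instead, we get two disjoint paths on the same vertices, from $u_1$ to $v_t$ and from $u_2$ to $v_{t-1}$. So if the two lanes lie on different cycles of a $1$-factor, then \emph{switching} the comparator merges those cycles.

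Apply Claim~\ref{connect} again, with $\alpha=400t^{-4}$, to complete the comparators and to join their lanes into $s$ disjoint directed paths, called \emph{strands}. Strand $j$ starts at the $j$th entry, follows the second lane of comparator $j-1$ if $j>1$, follows the first lane of comparator $j$ if $j<s$, and ends at the $j$th exit. There are at least $s$ requests. We can therefore choose their lengths so that the set $V'$ of vertices outside the strands has size divisible by $s$. The set $V\setminus V'$ has load at most $\beta:=40000t^{-3}=o(\varphi^2)$.

\medskip\noindent\emph{Layers.}
Partition $V'$ at random into \emph{layers} of size $s$. W.h.p.\ each layer is faithful to the vector that equals $s/|V'|$ on $V'$ and is zero elsewhere. Let each of $p$ and $q$ be either this vector or the constant vector $s/N$. Then the entries of $\widehat Pq$ and $\widehat P^\T p$ are $1\pm2\beta$, and
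\[
\|D_p^{1/2}(\widehat P-J/s)D_q^{1/2}\|\le\frac{1-\varphi/2}{1-\beta}\le1-\varphi/4.
\]
By Lemmas~\ref{sample} and~\ref{ds}, there are perfect matchings from the exits to the first layer, from each layer to the next, and from the last layer to the entries.

These matchings and the strands form a $1$-factor in which every cycle contains a strand. For $j=1,\dots,s-1$ in turn, switch comparator $j$ if its lanes lie on different cycles. Vertices on a common cycle stay on a common cycle, and after step $j$ the vertices of strands $j$ and $j+1$ lie on one cycle. So we end with a Hamilton cycle.
\end{proof}

\begin{lemma}\label{paths}
Suppose that a good assignment has $a$ holes, $c$ closed components and $c'$ loose cycles. Then $\pi(G)\le a/2+c+c'$.
\end{lemma}

\begin{proof}
By (G1), half of the holes are out-ports. Pair them with the other holes by $a/2$ \emph{virtual edges}. By (G1) and Lemma~\ref{ds}, we can choose a perfect matching on the ports given to each node. With the chosen loose edges, this gives a permutation of $V(G)$.

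Consider the nodes one at a time. For each in-port $v^-$ given to the current node, follow the permutation from $v$ to the first vertex $u$ (possibly $v$) such that $u^+$ is given to that node. This defines a bijection between its in-ports and its out-ports. Use the bijection to identify the columns and rows of the matrix in (G1). The Hamilton cycle from Lemma~\ref{ham} then gives a new matching for the node. It merges all the cycles through the ports given to the node, and changes no other cycle.

At the end, the ports given to the nodes of any one component lie on a single cycle. If the component is open, this cycle contains a virtual edge. So at most $c+c'$ cycles have no virtual edge. Delete one edge from each of these, and delete all the virtual edges.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the random good assignment from Lemma~\ref{assign}. Let $C_1$ be the number of closed components that contain a cluster, plus half the number of clusters that contain a hole. Let $C_2$ be the number of closed components with no cluster. By Lemmas~\ref{paths} and~\ref{assign}(a),
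\begin{equation}\label{start}
\pi(G)\le\E(C_1+C_2)+o(\Phi).
\end{equation}
By Lemmas~\ref{cluster} and~\ref{theta},
\begin{equation}\label{count}
|\K|\le\sum_{K\in\K}\frac{|K|/2+4f(K)}m=\frac nm-\frac{|R|}{2m}+o(\Phi).
\end{equation}
We bound the right-hand side of \eqref{start} in two ways.

\medskip\noindent\emph{The saving from clusters.}
Count $1$ for each lonely cluster, $1/2$ for each other cluster, and $1$ for each expander. Every closed component then receives at least $1$. By (G2), clusters containing a hole lie in no closed component. So the total is at least $C_1+C_2$. By \eqref{start}, \eqref{count} and Lemma~\ref{partition},
\begin{equation}\label{first}
\pi(G)\le\frac nm-\frac12\E\Lambda+\frac32r+o(\Phi).
\end{equation}

\medskip\noindent\emph{The saving from $R$.}
We claim that
\begin{equation}\label{C2}
\E C_2\le\frac{|R|}{(2+\eps)m}+o(\Phi).
\end{equation}
Call a vertex \emph{proper} if both of its ports are given to main expanders. Let $Z$ be the number of ports in $R$ that belong to vertices that are not proper. At most $F$ vertices have one port in $R$ and the other in a cluster. So $\E Z=o(\theta d\Phi)$ by Lemmas~\ref{theta} and~\ref{assign}(b).

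Only $o(\Phi)$ components consist of secondary expanders alone, so it suffices to count components $\mathcal C$ that contain a main expander. A proper vertex is a thread, so its two ports are given to nodes in the same component. Let $S_{\mathcal C}$ be the set of proper vertices whose ports are given to nodes of $\mathcal C$. These sets are disjoint, and all their ports lie in $R$. There are three cases.

First, suppose that $|S_{\mathcal C}|<d/4$. A main expander in $\mathcal C$ has at least $2d/3$ ports, so at least $d/6$ of them are counted by $Z$. There are at most $6Z/d$ such components.

Second, suppose that $d/4\le|S_{\mathcal C}|\le(1+\eps/2)m$. By Lemma~\ref{find} and \eqref{maximal}, more than $\eps\theta d^2/22$ edges of $G$ leave $S_{\mathcal C}$. Let $uv$ be such an edge. If it is not stray, then it belongs to the main expander to which $u^+$ is given. In that case $v^-\in R$, and $v$ is not proper because $v\notin S_{\mathcal C}$. By Lemma~\ref{partition}, the total number of such edges, over all components, is at most $o(\theta d^2\Phi)+dZ$. So the expected number of components in this case is $o(\Phi)$.

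Third, at most $|R|/((2+\eps)m)$ components have $|S_{\mathcal C}|>(1+\eps/2)m$. This proves \eqref{C2}.

By (G2) we have $C_1\le|\K|$. Also $|R|/m\ge r/3$ and $\frac12-\frac1{2+\eps}\ge\eps/5$. So \eqref{start}, \eqref{count} and \eqref{C2} give
\begin{equation}\label{second}
\pi(G)\le\frac nm-\frac\eps{15}r+o(\Phi).
\end{equation}

\medskip\noindent\emph{Combining the two savings.}
Add $\eps/30$ times \eqref{first} to \eqref{second}. By Lemma~\ref{assign}(c),
\[
\Big(1+\frac\eps{30}\Big)\Big(\pi(G)-\frac nm\Big)\le-\frac\eps{60}(\E\Lambda+r)+o(\E\Lambda+r+n^{-3})\le n^{-3}
\]
for large $n$. Hence the integer $m\pi(G)-n$ is less than $1$, and so $\pi(G)\le n/m$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{main} leaves Conjecture~\ref{conj} open when $d$ is smaller than a power of $\log n$. Our proof needs the lower bound on $d$ for union bounds and, more seriously, because the expanders of Lemma~\ref{decomp} may have conductance only about $1/\log n$. To treat all large constant $d$ in this way, one would need a substitute for Lemma~\ref{ham} in graphs where only small sets expand.

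For cycles, the bound $n/(d+1)$ holds when $d$ is linear in $n$~\cite{LPY2}, and Proposition~\ref{example} shows that it can fail when $d$ is close to $\sqrt{n/2}$. Does it hold whenever $d\ge C\sqrt n$, for some absolute constant $C$? The example depends on cycles of length two. It would therefore also be interesting to know whether, for large $d$, every $d$-regular oriented graph can be partitioned into at most $n/(2d+1)$ cycles.

\begin{thebibliography}{99}
\bibitem{AS} A. Ageev and M. Sviridenko, ``Pipage rounding: a new method of constructing algorithms with proven performance guarantee'', \emph{J. Comb. Optim.} \textbf{8} (2004), 307--328.
\bibitem{BJ} D. Brada\v c and O. Janzer, ``Hamiltonicity of regular sublinear expanders'', arXiv:2605.15043 (2026).
\bibitem{BM} M. Buci\'c and R. Montgomery, ``Towards the Erd\H os--Gallai cycle decomposition conjecture'', \emph{Adv. Math.} \textbf{437} (2024), 109434.
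\bibitem{Cher} B. V. Cherkassky, ``A solution of a problem of multicommodity flows in a network'', \emph{Ekonom. i Mat. Metody} \textbf{13} (1977), 143--151.
\bibitem{CDG1} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, ``Cycle-factors of regular graphs via entropy'', arXiv:2507.19417 (2025).
\bibitem{CDG2} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, ``New bounds for linear arboricity and related problems'', arXiv:2507.20500 (2025).
\bibitem{Dirac} G. A. Dirac, ``Some theorems on abstract graphs'', \emph{Proc. Lond. Math. Soc.} \textbf{2} (1952), 69--81.
\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, ``Hamiltonicity of expanders: optimal bounds and applications'', arXiv:2402.06603 (2024).
\bibitem{FF} U. Feige and E. Fuchs, ``On the path partition number of 6-regular graphs'', \emph{J. Graph Theory} \textbf{101} (2022), 345--378.
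\bibitem{Gale} D. Gale, ``A theorem on flows in networks'', \emph{Pacific J. Math.} \textbf{7} (1957), 1073--1082.
\bibitem{GKPS} R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan, ``Dependent rounding and its applications to approximation algorithms'', \emph{J. ACM} \textbf{53} (2006), 324--360.
\bibitem{GH} A. Ghouila-Houri, ``Une condition suffisante d'existence d'un circuit hamiltonien'', \emph{C. R. Acad. Sci. Paris} \textbf{251} (1960), 495--497.
\bibitem{GL} V. Gruslys and S. Letzter, ``Cycle partitions of regular graphs'', \emph{Combin. Probab. Comput.} \textbf{30} (2021), 526--549.
\bibitem{HO} N. Harvey and N. Olver, ``Pipage rounding, pessimistic estimators and matrix concentration'', \emph{Proc. SODA} (2014), 926--945.
\bibitem{Jackson} B. Jackson, ``Long paths and cycles in oriented graphs'', \emph{J. Graph Theory} \textbf{5} (1981).
\bibitem{Karger} D. Karger, ``Random sampling in cut, flow, and network design problems'', \emph{Math. Oper. Res.} \textbf{24} (1999), 383--413.
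\bibitem{KKO} P. Keevash, D. K\"uhn and D. Osthus, ``An exact minimum degree condition for Hamilton cycles in oriented graphs'', \emph{J. Lond. Math. Soc.} \textbf{79} (2009), 144--166.
\bibitem{KLOS} D. K\"uhn, A. Lo, D. Osthus and K. Staden, ``The robust component structure of dense regular graphs and applications'', \emph{Proc. Lond. Math. Soc.} \textbf{110} (2015), 19--56.
\bibitem{LMS} S. Letzter, A. Methuku and B. Sudakov, ``Nearly Hamilton cycles in sublinear expanders and applications'', \emph{J. Lond. Math. Soc.} \textbf{113} (2026), e70452.
\bibitem{LPY1} A. Lo, V. Patel and M. A. Y{\i}ld{\i}z, ``Hamilton cycles in dense regular digraphs and oriented graphs'', arXiv:2203.10112 (2022).
\bibitem{LPY2} A. Lo, V. Patel and M. A. Y{\i}ld{\i}z, ``Cycle partitions in dense regular digraphs and oriented graphs'', arXiv:2309.11677 (2023).
\bibitem{Lov} L. Lov\'asz, ``On some connectivity properties of Eulerian graphs'', \emph{Acta Math. Acad. Sci. Hungar.} \textbf{28} (1976), 129--138.
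\bibitem{MM} C. Magnant and D. M. Martin, ``A note on the path cover number of regular graphs'', \emph{Australas. J. Combin.} \textbf{43} (2009), 211--217.
\bibitem{MMPS} R. Montgomery, A. M\"uyesser, A. Pokrovskiy and B. Sudakov, ``Approximate path decompositions of regular graphs'', \emph{J. Lond. Math. Soc.} \textbf{112} (2025), e70269.
\bibitem{Muy} A. M\"uyesser, ``Hamiltonicity of mildly pseudorandom regular graphs'', arXiv:2609.35766 (2026).
\bibitem{SJ} A. Sinclair and M. Jerrum, ``Approximate counting, uniform generation and rapidly mixing Markov chains'', \emph{Inform. and Comput.} \textbf{82} (1989), 93--133.
\bibitem{Tropp} J. A. Tropp, ``Freedman's inequality for matrix martingales'', \emph{Electron. Commun. Probab.} \textbf{16} (2011), 262--270.
\end{thebibliography}
\end{document}
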